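\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hex}{\operatorname{Hex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Homogeneous distances of finite Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Nagata dimension of every proper left-invariant distance on a connected nilpotent Lie group, or on one of its closed subgroups. The dimension is at most $n$ exactly when each ball is contained in a progression of rank $n$ that lies in a ball of comparable radius. No doubling condition is assumed. As a consequence, the dimension is finite exactly when the balls are uniformly comparable to approximate groups. For isometrically homogeneous curves this answers a question of Le Donne, whose theorem on linear connectedness is the case $n=1$.
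\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A metric space is \emph{isometrically homogeneous} when its isometry group is transitive. The basic examples are groups with left-invariant distances. In particular, every such space that is homeomorphic to a line is isometric to $\R$ with a translation-invariant distance \cite[Theorem 1.6]{LD}.

Already on $\R$ these distances can be complicated. Their Nagata dimension may be infinite, as Higes showed \cite{Higes}. Le Donne proved that a proper one has Nagata dimension $1$ if and only if it is linearly connected \cite[Theorem 1.2]{LD}. He asked for a characterization of infinite Nagata dimension in the same spirit \cite[Section 1.1]{LD}. We answer this question by determining the dimension in all cases.

Throughout, a distance on a Lie group is assumed to induce the topology, and it is \emph{proper} if closed balls are compact. We write $B(s)$ for the closed ball of radius $s$ at the identity, and $|g|=d(1,g)$.

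\begin{theorem}\label{curves}
Let $d$ be a proper translation-invariant distance on $\R$ and let $n\ge1$. Then $\dim_N(\R,d)\le n$ if and only if there is a constant $C$ such that, for every $s>0$, some set of the form
$$P=\{t+m_1v_1+\dots+m_{n-1}v_{n-1}\;:\;|t|\le\ell,\ m_i\in\Z,\ |m_i|\le N_i\}$$
satisfies $B(s)\subseteq P\subseteq B(Cs)$. The Nagata dimension is infinite if and only if no $n$ has this property.
\end{theorem}

For $n=1$ the set $P$ is an interval, and the condition is linear connectedness. Each further unit of dimension corresponds to one further arithmetic progression.

The same description holds in nilpotent groups, with the following notion of progression.

\begin{definition}[Progression]\label{progression}
Let $L$ be a simply connected nilpotent Lie group of dimension at most $n$, with Lie algebra $\fl$. Let $\Omega\subseteq\fl$ be a compact convex symmetric neighborhood of $0$ with $[\Omega,\Omega]\subseteq\Omega$. Given a group $G$ and a subgroup $\Lambda$ of $L\times G$, we call
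$$P(\Lambda,\Omega):=\{g\in G\;:\;(\exp v,g)\in\Lambda\text{ for some }v\in\Omega\}$$
a \emph{progression of rank at most $n$} in $G$.
\end{definition}

The following is our main theorem.

\begin{theorem}\label{main}
Let $G$ be a closed subgroup of a connected nilpotent Lie group, and let $d$ be a proper left-invariant distance on $G$. Then $\dim_N(G,d)\le n$ if and only if there is a constant $C$ such that, for every $s>0$, some progression $P$ of rank at most $n$ satisfies
$$B(s)\subseteq P\subseteq B(Cs).$$
\end{theorem}

This covers Euclidean spaces, tori, Carnot groups and finitely generated torsion-free nilpotent groups, each with an arbitrary proper left-invariant distance. The constant $C$ depends only on $n$, on the constant in the definition of Nagata dimension, and on the dimension of the ambient Lie group.

Recall that a symmetric set $P\ni1$ is a \emph{$K$-approximate group} if $K$ left translates of $P$ cover $P^2$.

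\begin{corollary}\label{approximate}
For $(G,d)$ as in Theorem \ref{main}, the Nagata dimension is finite if and only if there are $C$ and $K$ such that, for every $s>0$, some $K$-approximate group $P$ satisfies $B(s)\subseteq P\subseteq B(Cs)$.
\end{corollary}

\subsection{Earlier work and remarks}
The Nagata dimension of homogeneous spaces has been computed for distances with much regularity. Higes and Peng treated left-invariant Riemannian distances on connected Lie groups \cite{HP}, and Le Donne and Rajala treated Carnot groups \cite{LR}. The latter authors also bounded the Nagata dimension by the Assouad dimension. For general invariant distances, the closest results are the examples of \cite{Higes} and the two theorems on linear connectedness in \cite{LD}: the one quoted above, and the fact that proper linearly connected translation-invariant distances on $\R^n$ have Nagata dimension $n$. Freeman and Herron proved a related statement about the Assouad dimension of biLipschitz homogeneous curves \cite{FH}.

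Theorem \ref{main} has the form of a theorem of Freiman type, compare \cite{BG,Tointon,BGT}, and our progressions are cut-and-project sets in the sense of Meyer \cite{Meyer}. Freiman-type theorems start from a bound on doubling, which is not available here. For instance, \cite[Section 4.3]{LD} contains a distance on $\R$ whose balls are intervals and whose Hausdorff dimension is infinite. Our hypothesis is topological, as in the theorem of Gleason and Palais that finite-dimensional locally arcwise connected groups are Lie groups \cite{GP}.

We borrow several ideas. The game of Hex is used in two dimensions in \cite{LD}, and discrete cubes give lower bounds for the Nagata dimension in \cite{BDL,Higes}. Where \cite{LD} intersects a curve with its translate, we use a theorem of Stromquist and Woodall \cite{SW}. Convex bodies stable under brackets are a version of the nilboxes of \cite{BG}. Lemma \ref{partition} is a one-scale form of the inequality of \cite{LR}, proved by choosing random radii as in \cite{GKL}.

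Nilpotency cannot be weakened to solvability, see Section \ref{solvable}. We do not treat non-proper distances or nilpotent groups of infinite rank.

\subsection{Definitions and further results}
\begin{definition}[Nagata dimension]
A metric space $X$ has $\dim_NX\le n$ if there is a constant $c_0$ such that, for each $s>0$, one can cover $X$ by sets of diameter at most $c_0s$ in such a way that no set of diameter at most $s$ meets more than $n+1$ of them.
\end{definition}

Equivalently, after changing $c_0$, the cover can be required to consist of $n+1$ families, with distinct members of one family at distance at least $s$ \cite[Proposition 2.5]{LS}.

Two points of the grid $\{0,\dots,M\}^{n+1}$ are \emph{neighbors} if their $\ell^\infty$-distance is at most $1$. A \emph{crossing} is a sequence of successive neighbors whose two ends lie on opposite faces of the grid.

\begin{definition}[Hex property]
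Let $\kappa\ge1$. A pseudo-metric space $X$ has property $\Hex(n,\kappa)$ \emph{at scale} $\lambda$ if the following holds. Whenever $\Psi:\{0,\dots,M\}^{n+1}\to X$ sends neighbors to points at distance at most $\lambda$, there is a crossing whose image has diameter at most $\kappa\lambda$.
\end{definition}

This property is all that we use about the Nagata dimension. Hence we also obtain the following.

\begin{corollary}\label{powers}
For $(G,d)$ as in Theorem \ref{main}, one has $\dim_NG\le n$ if and only if, for some $\kappa$, property $\Hex(n,\kappa)$ holds at all scales. Moreover, $\dim_N(G^m)=m\dim_NG$ for every $m\ge1$.
\end{corollary}

Finally, we can list all the distances in question, up to snowflaking and biLipschitz equivalence. Call $(P_k)_{k\in\Z}$ an \emph{$n$-chain} in $G$ if the $P_k$ are relatively compact progressions of rank at most $n$ that exhaust $G$, form a base of neighborhoods of $1$, and satisfy $P_k^3\subseteq P_{k+1}$. Its \emph{gauge} is the function $(g,h)\mapsto\inf\{2^k:g^{-1}h\in P_k\}$.

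\begin{corollary}\label{classification}
Let $G$ be as in Theorem \ref{main}. The gauge of each $n$-chain is comparable to a proper left-invariant distance of Nagata dimension at most $n$. Conversely, each such distance $d$ has a power $d^\alpha$, with $\alpha\in(0,1)$, that is comparable to the gauge of an $n$-chain.
\end{corollary}

\section{From Nagata dimension to progressions}

In this section we prove the harder implication of Theorem \ref{main}. We first record why the Hex property holds.

\begin{lemma}\label{hex}
If $\dim_NX\le n$, then there is $\kappa$ such that $X$ has property $\Hex(n,\kappa)$ at all scales.
\end{lemma}
\begin{proof}
Take a cover made of $n+1$ families at scale $2\lambda$. Color each grid point with a family that covers its image. Any coloring of the $(n+1)$-dimensional grid with $n+1$ colors has a monochromatic crossing \cite{Gale}. The image of this crossing lies in a single member of the cover.
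\end{proof}

It therefore suffices to prove the following statement.

\begin{theorem}\label{hard}
Let $G$ be a closed subgroup of a connected nilpotent Lie group of dimension $D$ and step at most $c$, where $1\le c\le D$. Let $d$ be a proper left-invariant distance on $G$ with property $\Hex(n,\kappa)$ at all scales. For each $s>0$ there are $L,\Lambda,\Omega$ as in Definition \ref{progression}, with $L$ of step at most $c$, such that
$$B(s)\subseteq P(\Lambda,\Omega)\quad\text{and}\quad P(\Lambda,m\Omega)\subseteq B(C_ms)\quad\forall m\ge1.$$
The constant $C_m$ depends only on $m,n,\kappa,D$.
\end{theorem}

\begin{proof}[Sketch of proof]
Take boundedly many points of $B(s)$ and pull the distance back to the free nilpotent group on them. By the Hex property, a ball of radius $O(s)$ contains long connected sets. A connected set is convex up to taking boundedly many products. It follows that the pulled-back distance is bounded near a normal subgroup of codimension at most $n$.

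We choose the points so that this codimension is maximal. The quotient is the group $L$, and every other point of $B(s)$ has a well-defined image in $L$. This proves the theorem for words in boundedly many letters.

To allow arbitrarily many letters, we have to bound the diameters of some finite abelian groups. These groups have bounded rank, so each Sylow subgroup needs only boundedly many letters. If the Sylow subgroups added up to something large, then $n+1$ disjoint sets of primes would produce a cube violating the Hex property.
\end{proof}

\subsection{Connected sets are almost convex}
Let $X$ be a subset of a nilpotent Lie algebra. A \emph{monomial} of degree $j$ in $X$ is an iterated bracket, in any arrangement, of $j$ elements of $X$. We denote by $\hull(X)$ the convex hull of all monomials in $X$ and of their negatives. For a subset $X$ of a simply connected nilpotent group, we set $\hull(X):=\hull(\log X)$. The hull is stable under brackets, and it is a neighborhood of $0$ when $X$ generates the Lie algebra.

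Let $\Omega$ be a convex symmetric set with $[\Omega,\Omega]\subseteq\Omega$. The Baker--Campbell--Hausdorff (BCH) formula gives
\begin{equation}\label{BCH}
\exp(m\Omega)\exp(m\Omega)\subseteq\exp(m'\Omega),
\end{equation}
where $m'$ depends only on $m$ and the step. If $\Omega$ is a neighborhood of $0$, then $\overline\Omega\subseteq2\Omega$. If it is moreover closed, then
$$\fn(\Omega):=\{v\;:\;\R v\subseteq\Omega\}$$
is an ideal, $\Omega+\fn(\Omega)=\Omega$, and $\Omega$ has compact image modulo $\fn(\Omega)$.

The theorem of Stromquist and Woodall \cite{SW} says that, given $\theta\in[0,1]$ and $k+1$ non-atomic probability measures on an interval, some union of at most $k+1$ intervals has mass $\theta$ for all of them. Let $\sigma:[0,M]\to\R^k$ be piecewise linear. Apply the theorem to the normalizations of $dt$ and of $(\sigma_i'+K)\,dt$, with $K$ large. We get $k+1$ pairs $a_i,b_i\in[0,M]$ such that
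\begin{equation}\label{chords}
\theta\big(\sigma(M)-\sigma(0)\big)=\sum_i\big(\sigma(b_i)-\sigma(a_i)\big).
\end{equation}

Let $F$ be the free nilpotent group of step $c$ on $e_1,\dots,e_r$. It is a cocompact lattice in the free nilpotent Lie group $\F$, whose Lie algebra $\ff$ is generated by the vectors $E_i=\log e_i$. Superscripts, as in $\ff^{(j)}$, denote the lower central series. We refer to \cite[Chapter II]{Rag} for standard facts on subgroups of nilpotent Lie groups. A subset of $F$ is \emph{connected} if it is so in the Cayley graph with edges $\{y,ye_i\}$.

\begin{lemma}\label{convex}
Let $Y\subseteq F$ be a connected set containing $1,e_1,\dots,e_r$. Every $\gamma\in F\cap\exp(m\hull(Y))$ is a product of at most $N$ elements of $Y\cup Y^{-1}$, where $N$ depends only on $m,r,c$.
\end{lemma}
\begin{proof}
Implicit constants depend only on $m,r,c$. We write $v=O(\Omega)$ if $v\in O(1)\Omega$. An element of $F$ is \emph{short} if it is a product of $O(1)$ elements of $Y\cup Y^{-1}$.

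For $1\le j\le c$ and $0\le i\le j$, consider the monomials in $\log Y$ of degree greater than $j$, together with those of degree $j$ having at most $i$ entries outside $\{E_1,\dots,E_r\}$. Let $\Omega_{j,i}$ be the convex hull of these monomials and their negatives. Put $\Omega_j=\Omega_{j,j}$ and $\Omega_{c+1}=\{0\}$. Then $\Omega_1=\hull(Y)$ and
$$\Omega_j=\Omega_{j,j}\supseteq\Omega_{j,j-1}\supseteq\dots\supseteq\Omega_{j,0}\supseteq\Omega_{j+1}.$$
By the BCH formula,
\begin{equation}\label{additive}
\log(e^ue^v)=u+v+O(\Omega_{j+1})\qquad\text{for }u,v=O(\Omega_j).
\end{equation}
Also, each monomial of degree $j$ in $\log Y$ equals $\log g+O(\Omega_{j+1})$, where $g$ is the corresponding group commutator, which is short. We shall move $\log\gamma$ down the chain of convex sets, one place at a time, by multiplying $\gamma$ by short elements. After $O(1)$ moves it becomes $0$, and the lemma follows.

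Suppose first that $\log\gamma=O(\Omega_{j,i})$ with $i\ge1$. By Carath\'eodory's theorem, up to an error $O(\Omega_{j,i-1})$, the vector $\log\gamma$ is a sum of $O(1)$ terms $\pm\theta\mu(\log y_1,\dots,\log y_j)$. Here $\theta\in[0,1]$, and $\mu$ is a bracket with exactly $i$ entries that are not generators. Consider one such term, and suppose for instance that $y_1$ is not a generator. Join $1$ to $y_1$ by a path $z_0,\dots,z_M$ in $Y$, and put
$$\sigma(a)=\mu(\log z_a,\log y_2,\dots,\log y_j).$$
We have $\log z_{a+1}-\log z_a=\pm E_b+O(\Omega_2)$ for some $b$. Hence $\sigma(a+1)-\sigma(a)=O(\Omega_{j,i-1})$. Interpolate $\sigma$ linearly, apply \eqref{chords}, and round the parameters to integers. Since $\sigma(0)=0$, we find that $\theta\sigma(M)$ is a sum of $O(1)$ monomials $\pm\sigma(a)$, up to an error $O(\Omega_{j,i-1})$.

Let $g$ be the product of the corresponding commutators, over all the terms. Then $g$ is short, and \eqref{additive} gives $\log(g^{-1}\gamma)=O(\Omega_{j,i-1})$.

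Suppose now that $\log\gamma=O(\Omega_{j,0})$. Then $\log\gamma=u+O(\Omega_{j+1})$, with $u$ in a bounded subset of $\ff^{(j)}$ that does not depend on $Y$. The set $\log F\cap\ff^{(j)}$ has discrete image in $\ff^{(j)}/\ff^{(j+1)}$. So there is $g$, in a fixed finite subset of $F\cap\exp\ff^{(j)}$, such that $u-\log g\in\ff^{(j+1)}$. This element is short. Each $\Omega_k$ contains a neighborhood of $0$ in $\ff^{(k)}$ that does not depend on $Y$. Hence $\log g=O(\Omega_j)$ and $u-\log g=O(\Omega_{j+1})$. By \eqref{additive}, we get $\log(g^{-1}\gamma)=O(\Omega_{j+1})$.
\end{proof}

\subsection{A Lie model for a ball}
The next result holds in any nilpotent group. We shall apply it both to $G$ and to some finite abelian groups.

\begin{proposition}\label{model}
Let $G$ be a nilpotent group of step at most $c$, with a left-invariant pseudo-distance that has property $\Hex(n,\kappa)$ at all scales $\lambda\ge s$. Let $\rho\ge3$ be an integer. There are a simply connected nilpotent Lie group $L$, of dimension at most $n$ and step at most $c$, and a map $\varphi:B(s)\to L$ with the following properties.
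\begin{enumerate}
\item[(i)] If $x,y,xy\in B(s)$, then $\varphi(xy)=\varphi(x)\varphi(y)$.
\item[(ii)] If $\langle x\rangle\subseteq B(s)$, then $\varphi(x)=1$.
\item[(iii)] Let $Z\subseteq B(s)$ have at most $\rho$ elements. If $(l,g)$ lies in the subgroup of $L\times G$ generated by $\{(\varphi(z),z):z\in Z\}$, and $l\in\exp(m\hull\varphi(Z))$, then $|g|\le C_ms$.
\item[(iv)] The set $\log\varphi(B(s))$ generates $\fl$.
\end{enumerate}
The constant $C_m$ depends only on $m,n,\kappa,c,\rho$.
\end{proposition}

We rescale so that $s=1$. Let $\x=(x_1,\dots,x_r)$ be a tuple in $B(1)$. Denote by $F_\x,\F_\x,\ff_\x$ the free objects of step $c$ on $r$ generators, and by $p:F_\x\to G$ the homomorphism with $p(e_i)=x_i$. For $\gamma\in F_\x$ we write $|\gamma|=|p(\gamma)|$. For $t\ge1$, let $Y(\x,t)$ be the connected component of $1$ in $\{\gamma\in F_\x:|\gamma|\le t\}$. Set
$$\Omega(\x,t)=\overline{\hull Y(\x,t)},\qquad\fn(\x,t)=\fn(\Omega(\x,t)).$$
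These sets increase with $t$. By Lemma \ref{convex},
\begin{equation}\label{bounded}
|\gamma|\le N(2m,r,c)\,t\qquad\forall\gamma\in F_\x\cap\exp(m\Omega(\x,t)).
\end{equation}

\begin{lemma}\label{ideals}
There are $a,t_*\ge1$, depending only on $r,n,\kappa,c$, such that the following hold for tuples of length at most $r$.
\begin{enumerate}
\item[(a)] If $\x$ is a subtuple of $\x'$, so that $\ff_\x\subseteq\ff_{\x'}$, then
$$\fn(\x,t)\subseteq\fn(\x',t)\cap\ff_\x\subseteq\fn(\x,at).$$
\item[(b)] If $t\ge t_*$, then $\codim\fn(\x,t)\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants depend on $r,n,\kappa,c$. Fix a compact symmetric neighborhood $U$ of $1$ in $\F_\x$ with $F_\x U=\F_\x$. For $v\in\ff_\x$ write $\exp v=\gamma_vu_v$ with $\gamma_v\in F_\x$ and $u_v\in U$, taking $\gamma_0=1$. If $\exp(-v)\exp(v')\in U$, then $\gamma_v^{-1}\gamma_{v'}$ lies in $F_\x\cap U^3$, and so it has word length $O(1)$. Note also that $\log U$ is contained in $O(1)$ times the hull of the generators.

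(a) The first inclusion follows from $Y(\x,t)\subseteq Y(\x',t)$. For the second, let $v\in\fn(\x',t)\cap\ff_\x$ and $\tau\in\R$. By \eqref{BCH}, the element $\gamma_{\tau v}=\exp(\tau v)u_{\tau v}^{-1}$ has logarithm in $O(1)\Omega(\x',t)$. So $|\gamma_{\tau v}|=O(t)$, by \eqref{bounded}. Varying $\tau$ by small increments, we see that $\gamma_{\tau v}\in Y(\x,at)$ for all $\tau$, with $a=O(1)$. By \eqref{BCH} again, $\tau v\in O(1)\Omega(\x,at)$ for all $\tau$. Thus $v\in\fn(\x,at)$.

(b) Suppose that $\fl=\ff_\x/\fn(\x,t)$ has dimension greater than $n$. Choose a basis $(X_i)$ of $\fl$ and weights $w_i\ge1$ such that $\fl^{(j)}$ is spanned by the $X_i$ with $w_i\ge j$. Lift $X_1,\dots,X_{n+1}$ to vectors $\tilde X_i\in\ff_\x$. For large $R$ consider the box
$$\Big\{\sum_{i=1}^{n+1}\xi_i\tilde X_i\;:\;|\xi_i|\le R^{w_i}\Big\}.$$
Take a grid in this box so fine that $\exp(-v)\exp(v')\in U$ for neighbors $v,v'$. The map $v\mapsto p(\gamma_v)$ sends neighbors to points at distance $O(1)$. By the Hex property, there is a crossing $v_0,\dots,v_J$ with $|\gamma_{v_0}^{-1}\gamma_{v_b}|=O(1)$ for all $b$. Hence $\gamma_{v_0}^{-1}\gamma_{v_J}\in Y(\x,t)$, provided that $t\ge t_*$ for a suitable $t_*=O(1)$.

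The image of $\Omega(\x,t)$ in $\fl$ is compact. So the images of $v_0$ and $v_J$ in $\fl$ satisfy $\exp\bar v_J=\exp\bar v_0\exp w$, with $w$ in a compact set that does not depend on $R$. By the BCH formula, the $i$-th coordinate of $\bar v_J-\bar v_0$ is then at most a constant times $R^{w_i-1}$, for each $i$. But $v_0$ and $v_J$ lie on opposite faces, so for some $i$ this coordinate is $\pm2R^{w_i}$. For large $R$ we get a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Take $a$ and $t_*\ge3$ from Lemma \ref{ideals}, for $r=(n+2)\rho$. For $0\le i\le n+1$ put $T_i=a^{n+1-i}t_*$. Let $k_i$ be the maximum of $\codim\fn(\x,T_i)$ over all tuples $\x$ in $B(1)$ of length at most $(i+1)\rho$. Then
$$0\le k_0\le k_1\le\dots\le k_{n+1}\le n.$$
So $k_i=k_{i+1}=:k$ for some $i$. Fix a tuple $\x$ that realizes $k_i$, and put $T=T_{i+1}$. Let $L$ be the quotient of $\F_\x$ with Lie algebra $\fl=\ff_\x/\fn(\x,aT)$. Its dimension is $k$.

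Let $\y$ be a tuple in $B(1)$ of length at most $\rho$, and consider the natural map
$$\ff_\x\longrightarrow\ff_{\x\y}/\fn(\x\y,T).$$
By Lemma \ref{ideals}(a), its kernel is contained in $\fn(\x,aT)$, which has codimension $k$. Its target has dimension at most $k_{i+1}=k$. So the map is onto, with kernel exactly $\fn(\x,aT)$. In other words, the quotient map $\F_\x\to L$ extends uniquely to a homomorphism $\psi_\y:\F_{\x\y}\to L$ that vanishes on $\exp\fn(\x\y,T)$, and this subgroup is the kernel of $\psi_\y$.

For $y\in B(1)$, let $e_y$ be the last generator of $F_{\x y}$, and define $\varphi(y)=\psi_y(e_y)$. If $y$ is an entry of $\y$, then $\fn(\x y,T)\subseteq\fn(\x\y,T)$. By uniqueness, $\psi_\y$ restricts to $\psi_y$, and hence $\psi_\y(e_y)=\varphi(y)$.

For (i), take $\y=(x,y,xy)$ and $w=e_xe_ye_{xy}^{-1}$. Since $p(w)=1$ and $T\ge3$, all the powers of $w$ lie in $Y(\x\y,T)$. Therefore $\log w\in\fn(\x\y,T)$ and $\psi_\y(w)=1$. The same argument, with $w=e_x$, gives (ii).

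For (iii), let $\y$ enumerate $Z$, and write $(l,g)=(\psi_\y(\gamma),p(\gamma))$ with $\gamma\in F_{\x\y}$. The hypothesis on $l$ gives
$$\log\gamma\in m\Omega(\x\y,T)+\fn(\x\y,T)=m\Omega(\x\y,T).$$
Now apply \eqref{bounded}. Finally, we obtain (iv) by replacing $\fl$ with the subalgebra generated by $\log\varphi(B(1))$.
\end{proof}

\subsection{Finite abelian groups}
Bounds on the Sylow subgroups do not by themselves bound a group, as $\prod_{p\le N}\Z/p\Z$ with the Hamming distance shows. The Hex property excludes this behavior.

\begin{lemma}\label{sylow}
Let $A$ be a finite abelian group with an invariant pseudo-distance that has property $\Hex(n,\kappa)$ at all scales $\lambda\ge1$. If every Sylow subgroup of $A$ lies in $B(1)$, then the diameter of $A$ is bounded in terms of $n$ and $\kappa$.
\end{lemma}
\begin{proof}
Put $t=\kappa(n+1)$. Apply Proposition \ref{model} at scale $t$, with $c=1$ and $\rho=3$. We get a map $\varphi$ on $B(t)$. By (iii) with $Z=\{z\}$, there is $T=T(n,\kappa)$ such that
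\begin{equation}\label{kernel}
z\in B(t),\ \varphi(z)=1\quad\Longrightarrow\quad\langle z\rangle\subseteq B(T).
\end{equation}

Suppose that $A$ has diameter greater than $(n+1)(T+1)$. Adding one Sylow subgroup to a subgroup increases its diameter by at most $1$. Going through the primes in order, we therefore find subgroups $A_1,\dots,A_{n+1}$ of pairwise coprime orders, each with diameter in $(T,T+1]$. Choose $w_i\in A_i$ with $|w_i|>T$. Join $0$ to $w_i$ by a sequence $\gamma_i(0),\dots,\gamma_i(M)$ in $A_i$ each of whose steps lies in a Sylow subgroup. Repetitions are allowed, so $M$ can be taken independent of $i$. Define
$$\Psi(\xi_1,\dots,\xi_{n+1})=\gamma_1(\xi_1)+\dots+\gamma_{n+1}(\xi_{n+1}).$$
The difference $x$ between the images of two neighbors is a sum of $n+1$ elements of Sylow subgroups. Hence $\langle x\rangle\subseteq B(n+1)$, and $\varphi(x)=1$ by (ii).

By the Hex property, there is a crossing $\xi^0,\dots,\xi^J$ such that all the points $z_b=\Psi(\xi^b)-\Psi(\xi^0)$ lie in $B(t)$. By (i) and induction, $\varphi(z_b)=1$ for all $b$. So $\langle z_J\rangle\subseteq B(T)$, by \eqref{kernel}. On the other hand, for some $i$ we have $z_J=\pm w_i+y$ with $y\in\sum_{j\ne i}A_j$. The orders of $w_i$ and $y$ are coprime, so $w_i\in\langle z_J\rangle$. This contradicts $|w_i|>T$.
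\end{proof}

\subsection{Proof of Theorem \ref{hard}}
We may assume $s=1$. Implicit constants depend only on $n,\kappa,D$, and also on $m$ when we write $O_m$. Put $\nu=n+D$ and $\rho=nc+\nu+\nu c+3$. Let $L$ and $\varphi$ be given by Proposition \ref{model}. For $x\in B(1)$ and $Z\subseteq B(1)$, set
$$\sigma_x=(\varphi(x),x)\in L\times G,\qquad\Lambda_Z=\langle\sigma_x:x\in Z\rangle.$$

Fix a finite set $Z\subseteq B(1)$ such that $\log\varphi(Z)$ generates $\fl$. Until Step 4, write $\Lambda=\Lambda_Z$ and $\Omega=\hull\varphi(Z)$. Thus $\Omega$ is a compact neighborhood of $0$. We say that a subgroup $H$ of $L\times G$ is \emph{controlled} if
$$(l,g)\in H,\ l\in\exp(m\Omega)\quad\Longrightarrow\quad|g|=O_m(1).$$
The constants must not depend on $Z$. Since $d$ is continuous, the closure of a controlled subgroup is controlled. Our goal is to show that $\Lambda$ is controlled.

\smallskip\noindent\emph{Step 1: subgroups with few generators.}
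Among the monomials in $\log\varphi(Z)$, choose a basis of $\fl$ whose determinant has maximal absolute value. It involves a set $Z_0\subseteq Z$ of at most $nc$ elements. By Cramer's rule, $\Omega\subseteq n\hull\varphi(Z_0)$. Hence Proposition \ref{model}(iii) gives:
\begin{equation}\label{few}
\text{if }Z_0\subseteq Z'\subseteq Z\text{ and }\#Z'\le\rho,\text{ then }\overline{\Lambda_{Z'}}\text{ is controlled.}
\end{equation}
We also claim that
\begin{equation}\label{reduction}
L=\langle\varphi(Z_0)\rangle\exp(m_0\Omega)\qquad\text{for some }m_0=O(1).
\end{equation}
Indeed, $\fl^{(j)}/\fl^{(j+1)}$ has a basis of monomials of degree $j$ in $\log\varphi(Z_0)$. The corresponding group commutators generate a lattice in $L^{(j)}/L^{(j+1)}$. Therefore $L^{(j)}\subseteq\langle\varphi(Z_0)\rangle L^{(j+1)}\exp(n\Omega)$. Now \eqref{reduction} follows by induction on $j$, using \eqref{BCH}.

We enlarge $Z_0$ by one element of $Z$ at a time, as long as this can raise the dimension of the closure of the generated subgroup. Since $\dim(L\times G)\le\nu$, the process stops at a set $Z_1$ with at most $nc+\nu$ elements. Put $\Gamma=\Lambda_{Z_1}$.

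For $x\in Z$, the group $H=\overline{\langle\Gamma,\sigma_x\rangle}$ has the same dimension as $\overline\Gamma$, so $\overline\Gamma$ is open in $H$. By \eqref{few}, \eqref{reduction} and properness, $H$ is the product of $\Gamma$ and a compact set. Hence $\overline\Gamma$ has finite index in $H$. We conclude that
\begin{equation}\label{roots}
\text{each }\sigma_x,\ x\in Z,\text{ has a positive power in }\overline\Gamma.
\end{equation}

\smallskip\noindent\emph{Step 2: finite quotients.}
Let $H_j$ be the closure of $\Gamma\Lambda^{(j)}$. Then $H_1=\overline\Lambda$, while $H_{c+1}=\overline\Gamma$ is controlled by \eqref{few}. Since $[\Lambda,\Lambda^{(j)}]=\Lambda^{(j+1)}$, the group $H_{j+1}$ is normal in $H_j$, and $A_j:=H_j/H_{j+1}$ is abelian.

The classes of the commutators $[\sigma_{x_1},\dots,\sigma_{x_j}]$, with $x_i\in Z$, generate a dense subgroup of $A_j$. Modulo $\Lambda^{(j+1)}$ such commutators are multiplicative in each entry. By \eqref{roots}, their classes have finite order. Hence $A_j$ is finite and is generated by these classes.

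Moreover, $A_j$ can be generated by $\nu$ elements. Indeed, $H_j$ is a closed subgroup of a connected nilpotent Lie group of dimension at most $\nu$. Its preimage in the universal cover is closed. The group of components of this preimage is a lattice in a simply connected nilpotent group of dimension at most $\nu$, so it has $\nu$ generators \cite[Chapter II]{Rag}. The group $A_j$ is one of its quotients.

\smallskip\noindent\emph{Step 3: if $H_{j+1}$ is controlled, then so is $H_j$.}
Write $A=A_j$ additively. By \eqref{reduction}, each $a\in A$ has a representative $\lambda_a=(l_a,g_a)$ with $l_a\in\exp(m_0\Omega)$. We take $\lambda_0=(1,1)$. Suppose that $\lambda=(l,g)\in H_j$ has class $a$ and that $l\in\exp(m\Omega)$. Then $\lambda_a^{-1}\lambda\in H_{j+1}$. Since $H_{j+1}$ is controlled, \eqref{BCH} gives
\begin{equation}\label{representative}
d(g_a,g)=O_m(1).
\end{equation}
Taking $\lambda=\lambda_a^{-1}\lambda_b$, which has class $b-a$, we get $d(g_a,g_b)=|g_{b-a}|+O(1)$. Consequently the function $\|a\|:=\max_bd(g_b,g_{b+a})$ defines an invariant pseudo-distance on $A$, and
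$$d(g_a,g_b)\le\|b-a\|\le d(g_a,g_b)+O(1).$$
In particular, $A$ has property $\Hex(n,O(1))$ at all scales that are at least $1$.

Let $p$ be a prime. The vector space $A/pA$ has dimension at most $\nu$, so it is spanned by the images of $\nu$ of the commutators of Step 2. The subgroup of $A$ generated by these commutators has index prime to $p$. Hence it contains the Sylow $p$-subgroup. Let $Z'$ be the union of $Z_1$ and of the entries of these commutators, so that $\#Z'\le\rho$.

Each element $a$ of the Sylow $p$-subgroup thus has a representative $(l,g)$ in $\Lambda_{Z'}$. Multiplying it on the left by an element of $\Gamma$, we may assume that $l\in\exp(m_0\Omega)$. By \eqref{few} we have $|g|=O(1)$, and then $\|a\|=O(1)$ by \eqref{representative}.

After a rescaling by a factor $O(1)$, Lemma \ref{sylow} applies and shows that $A$ has diameter $O(1)$. So $|g_a|=O(1)$ for all $a\in A$. By \eqref{representative}, the group $H_j$ is controlled.

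\smallskip\noindent\emph{Step 4: conclusion.}
Applying Step 3 for $j=c,\dots,1$, we see that $\Lambda_Z$ is controlled, with constants independent of $Z$. Now put $\Lambda=\Lambda_{B(1)}$ and let $\Omega$ be the closure of $\hull\varphi(B(1))$. Clearly $B(1)\subseteq P(\Lambda,\Omega)$.

If $(l,g)\in\Lambda$ and $l\in\exp(m\Omega)$, then for some finite $Z$ as above we have $(l,g)\in\Lambda_Z$ and $l\in\exp(2m\hull\varphi(Z))$. Hence $|g|=O_m(1)$. Finally, we replace $L$ with $L/\exp\fn(\Omega)$, and $\Lambda$ and $\Omega$ with their images. This makes $\Omega$ compact and does not change the sets $P(\Lambda,m\Omega)$. \qed

\section{From progressions to Nagata dimension}

The converse implication holds in every group.

\begin{theorem}\label{easy}
Let $d$ be a left-invariant distance on a group $G$. Suppose that $B(s)\subseteq P\subseteq B(Cs)$ for a progression $P$ of rank at most $n$. Then $G$ has a partition into sets of diameter $O_n(Cs)$ such that each set of diameter at most $s$ meets at most $n+1$ of them.
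\end{theorem}

Together with Lemma \ref{hex} and Theorem \ref{hard}, this proves Theorem \ref{main}. We need the following lemma.

\begin{lemma}\label{partition}
For each $n$ there is $\eta\in(0,1)$ with the following property. Let $(X,\delta)$ be a pseudo-metric space. Assume that, for all $\eps\in(0,1]$, the $\eps$-separated subsets of open balls of radius $1/4$ have at most $(3/\eps)^n$ points. Then $X$ has a partition into sets of diameter less than $1/4$ such that each set of diameter at most $\eta$ meets at most $n+1$ of them.
\end{lemma}
\begin{proof}
Put $a=1/100$ and let $\eta\le a/3$. Choose a well-ordered maximal $a$-separated set $\{x_i\}$ and a maximal $\eta$-separated set $W$. Pick radii $r_i\in[a,2a]$ uniformly and independently. Call $z\in W$ \emph{bad} if $|\delta(z,x_i)-r_i|<3\eta$ for at least $n+1$ indices $i$.

Only the indices with $\delta(z,x_i)<3a$ matter, and there are at most $300^n$ of them. So $z$ is bad with probability $O_n(\eta^{n+1})$. This event is independent of the events attached to all the points of $W$ at distance at least $6a$ from $z$, and there are at most $(3/\eta)^n$ other points. If $\eta$ is small in terms of $n$, the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} shows that any finitely many of these events can be avoided. The events are open in the compact space of all choices of radii. Hence there is a choice for which no point is bad.

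Assign each point of $X$ to the first closed ball $\overline B(x_i,r_i)$ that contains it. A set $S$ of diameter at most $\eta$ lies within distance $2\eta$ of some $z\in W$. With at most $n$ exceptions, each ball either contains $S$ or misses it. The points of $S$ are assigned only to the exceptional balls and to the first ball that contains $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easy}]
Write $P=P(\Lambda,\Omega)$ and $M=1/\eta$. Let $\Omega'=\overline{\hull(M\Omega)}$, so that $M\Omega\subseteq\Omega'\subseteq M^n\Omega$. The norm with unit ball $\Omega'$ satisfies $\|[u,v]\|\le\|u\|\|v\|$. Let $d'$ be the associated left-invariant Finsler distance on $L$.

In the left-invariant frame, the differential of $\exp$ at $u$ is $\sum_{i\ge0}(-\operatorname{ad}u)^i/(i+1)!$. For $\|u\|\le1/2$ it is within $1/3$ of the identity. Therefore $\exp$ is $2$-Lipschitz on $\frac12\Omega'$, and
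\begin{equation}\label{log}
\|\log l\|\le2d'(1,l)\qquad\text{whenever }d'(1,l)\le1/4.
\end{equation}
Comparing volumes in $\fl$, we see that $(L,d')$ satisfies the hypothesis of Lemma \ref{partition}.

Let $G_0$ be the projection of $\Lambda$ to $G$. Distinct left cosets of $G_0$ contain no points at distance $s$ or less, so it is enough to partition $G_0$. Define on $G_0$ the pseudo-distance
$$\delta(g,h)=\inf\{d'(1,l)\;:\;(l,g^{-1}h)\in\Lambda\}.$$
A separated subset of an open $\delta$-ball lifts to a separated subset of a $d'$-ball of the same radius. So Lemma \ref{partition} applies to $(G_0,\delta)$.

Say that $g$ and $h$ are adjacent if $g^{-1}h\in P$. Split each set of the partition given by the lemma into its connected components for this adjacency. The points of a set of $d$-diameter at most $s$ are pairwise adjacent, so the set has $\delta$-diameter at most $1/M=\eta$. It therefore meets at most $n+1$ components.

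It remains to bound the $d$-diameter of a component. Let $g_0,\dots,g_N$ be a shortest path between two of its points. Choose $(l_i,g_0^{-1}g_i)\in\Lambda$ with $d'(1,l_i)<1/4$. If $|i-j|\ge2$, then $g_i^{-1}g_j\notin P$, and so $l_i^{-1}l_j\notin\exp(M^{-n}\Omega')$. By \eqref{log}, we get $d'(l_i,l_j)\ge M^{-n}/4$. Hence $N=O_n(1)$, and $d(g_0,g_N)\le NCs$.
\end{proof}

\section{Homogeneous curves and other consequences}

\subsection{Translation-invariant distances}
Theorem \ref{curves} is the case $q=1$ of the following.

\begin{theorem}
Let $d$ be a proper translation-invariant distance on $\R^q$, and let $n\ge q$. Then $\dim_N(\R^q,d)\le n$ if and only if there is $C$ such that, for every $s>0$, some set
$$P=K+\Big\{\sum_{i=1}^{n-q}m_iv_i\;:\;m_i\in\Z,\ |m_i|\le N_i\Big\},$$
with $K$ a symmetric convex body, satisfies $B(s)\subseteq P\subseteq B(Cs)$.
\end{theorem}
\begin{proof}
Such a set is a progression of rank at most $n$. Indeed, assume that the $N_i$ are integers, take $\Omega=K\times\prod_i[-N_i-\frac12,N_i+\frac12]$, and let $\Lambda$ be the graph of the map $(t,m)\mapsto t+\sum m_iv_i$ on $\R^q\times\Z^{n-q}$. So Theorem \ref{easy} gives one implication.

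Conversely, apply Theorem \ref{hard} with $c=1$, so that $L=\R^k$ with $k\le n$. Replacing $C_m$ with $C_{m+1}$, we may assume that $\Lambda$ is closed. Thus $\Lambda=V\oplus\Z^b$ for a vector subspace $V$, and $\Lambda$ is cocompact in its span $W$. All the sets $P(\Lambda,m\Omega)$ are bounded, so $W$ projects injectively to $L$. Hence $\dim V+b\le n$, and $\Omega$ induces a norm on $W$.

Let $\pi:W\to\R^q$ be the other projection. The set $\pi(\Lambda)$ has interior points and is a countable union of translates of $\pi(V)$. So $\pi(V)=\R^q$ and $b\le n-q$.

By the theorems of Minkowski and Mahler on successive minima \cite[Chapter VIII]{Cassels}, the lattice $\Lambda/V$ has a basis $\bar w_1,\dots,\bar w_b$ such that, in the quotient norm,
$$\sum_i|m_i|\,\|\bar w_i\|\le E\,\Big\|\sum_im_i\bar w_i\Big\|,\qquad E=E(n).$$
Lift each $\bar w_i$ to a vector $w_i\in\Lambda$ of the same norm, and set
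$$Q=\Big\{v+\sum_im_iw_i\;:\;v\in V,\ \|v\|\le1+E,\ m_i\in\Z,\ |m_i|\,\|w_i\|\le E\Big\}.$$
Then $Q$ contains all the points of $\Lambda$ of norm at most $1$, and its points have norm $O_n(1)$. Therefore $P=\pi(Q)$ is as required.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{approximate}]
Let $P=P(\Lambda,\Omega)$ have rank at most $n$. By \eqref{BCH} we have $P^2\subseteq P(\Lambda,m\Omega)$, with $m=O_n(1)$. Choose a maximal family of points $(l_i,g_i)\in\Lambda$ such that $l_i\in\exp(m\Omega)$ and $l_i^{-1}l_j\notin\exp\Omega$ for $i\ne j$. By the BCH formula, the vectors $\log l_i$ are separated by a constant depending only on $n$, in the norm with unit ball $\Omega$. So there are $O_n(1)$ of them. By maximality, the sets $g_iP$ cover $P^2$. Thus $P$ is an $O_n(1)$-approximate group, and Theorem \ref{main} gives one implication.

Conversely, let $P$ be a $K$-approximate group with $B(s)\subseteq P\subseteq B(Cs)$. Choose a maximal family of disjoint translates $g_iP$. The sets $g_iP^2$ cover $G$ and have diameter at most $4Cs$. If a set of diameter at most $s$ contains $x$ and meets $g_iP^2$, then $g_i\in xP^3$. The set $xP^3$ is covered by $K^2$ left translates of $P$, and each of them contains at most one $g_i$. Hence $\dim_NG\le K^2-1$.
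\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
The first claim follows from Lemma \ref{hex} and Theorems \ref{hard} and \ref{easy}. The inequality $\dim_N(G^m)\le m\dim_NG$ is a case of \cite[Theorem 2.6]{LS}.

For the opposite inequality, give $G^m$ the maximum distance and suppose that $\dim_NG\ge n\ge1$. By the first claim, for each $\kappa$ there are a scale $\lambda$ and a map $\Psi$ on an $n$-dimensional grid that violate $\Hex(n-1,\kappa)$. Each crossing of the $mn$-dimensional grid projects to a crossing of one of its $m$ factors. So $\Psi\times\dots\times\Psi$ violates $\Hex(mn-1,\kappa)$. By Lemma \ref{hex}, $\dim_N(G^m)\ge mn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
Given an $n$-chain, the Birkhoff--Kakutani construction \cite[Section 1.22]{MZ} gives a left-invariant distance that lies between the gauge and one half of it. This distance is proper and induces the topology. If $2s\le2^k<4s$, then $B(s)\subseteq P_k\subseteq B(4s)$, so Theorem \ref{easy} applies.

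Conversely, take $C\ge1$ from Theorem \ref{main}, put $b=3C$, and choose progressions with $B(b^k)\subseteq P_k\subseteq B(Cb^k)$. They form an $n$-chain, whose gauge is comparable to $d^\alpha$ for $\alpha=\log2/\log b$.
\end{proof}

\section{Examples}

\subsection{A homogeneous curve of Nagata dimension two}
Let $0<a_1<a_2<\cdots$ tend to infinity, with $a_{k+1}/a_k$ increasing and $a_{k+1}/a_k^2\to\infty$. Consider the translation-invariant distance on $\R$ given by
$$d(0,x)=\inf\Big\{|t|+\sum_j|m_j|a_j\;:\;x=t+\sum_jm_ja_{j+1},\ m_j\in\Z\Big\}.$$
This is the distance of \cite[Section 4.2]{LD}, where it is shown that $\dim_N(\R,d)>1$. We can now compute the dimension.

\begin{proposition}
The space $(\R,d)$ has Nagata dimension $2$.
\end{proposition}
\begin{proof}
For $s<a_1$ the ball $B(s)$ is an interval. Let $a_k\le s<a_{k+1}$. Put $\ell=sa_k/a_{k-1}$ if $k\ge2$ and $\ell=s$ if $k=1$, and set
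$$P=[-\ell,\ell]+\{ma_{k+1}\;:\;m\in\Z,\ |m|\le s/a_k\}.$$
In an expression of cost at most $s$, only the indices $j\le k$ occur. The term $t$ and the terms with $j<k$ add up to a number in $[-\ell,\ell]$. So $B(s)\subseteq P$.

If $k\ge2$, each point of $[-\ell,\ell]$ has the form $t+ma_k$, with $|t|\le a_k\le s$ and $|m|\le s/a_{k-1}$. Hence $P\subseteq B(3s)$, and this is clear also for $k=1$. By Theorem \ref{curves}, the dimension is at most $2$.
\end{proof}

\subsection{A solvable group without progressions}\label{solvable}
Let $G$ be a connected Lie group of exponential growth, for instance the group of increasing affine maps of $\R$. Give it a left-invariant Riemannian distance. Its Nagata dimension is finite \cite{HP}.

Suppose that the condition of Corollary \ref{approximate} held, with $C$ an integer. Then $B(2Cs)=B(s)^{2C}\subseteq P^{2C}$ would be covered by $K^{2C-1}$ translates of $B(Cs)$, for every $s$. So $G$ would have polynomial growth, which is false. Thus neither Corollary \ref{approximate} nor Theorem \ref{main} extends to solvable groups.

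\end{document}
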